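\documentclass[twoside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\rad}{{\rm rad\,}}
\newcommand{\FC}{{\rm FC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\ell^{\,1}}

\title{The Two Radicals of the Bidual of a Group Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for a discrete group $G$, the two Arens products on $\lo(G)''$ have the same Jacobson radical if and only if $G$ is virtually abelian. It follows that these are also exactly the groups for which the two radicals agree in the bidual of every Beurling algebra. This settles a question of Dales and Lau for all discrete groups, and answers two questions left open in recent work of White.
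\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix a discrete group $G$ and a weight $\omega$ on $G$. The bidual of the Beurling algebra $\lo(G,\omega)$ is a Banach algebra under the first Arens product $\Box$, and also under the second Arens product $\Diamond$. Accordingly it has two Jacobson radicals, which we denote by $R_\Box(G,\omega)$ and $R_\Diamond(G,\omega)$, omitting $\omega$ when $\omega=1$. We shall be concerned with the question of when these are the same set.

Radical elements of the biduals of group algebras were first constructed by Civin and Yood \cite{CY}, and the weighted theory was developed by Dales and Lau \cite{DL}. The two radicals of $A''$ agree whenever the Banach algebra $A$ is commutative or Arens regular, but they differ for the algebra of compact operators on $c_0$ \cite[Example 6.2]{DL}. Dales and Lau asked whether they can differ for the convolution algebra of a group, with or without a weight \cite[Chapter 14, Question 3]{DL}. The first example was found recently by White \cite{W2}, who built a non-symmetric weight on the free group on three generators for this purpose. He left open whether there is an example with a symmetric weight, and whether there is one with $\omega=1$.

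We shall answer both questions by determining all of the discrete groups for which the radicals differ. Recall that a group is \textit{virtually abelian} if it has an abelian subgroup of finite index.

\begin{theorem}\label{main}
The following conditions on a discrete group $G$ are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $G$ is virtually abelian;
\item[{\rm (b)}] $R_\Box(G,\omega)=R_\Diamond(G,\omega)$ for every weight $\omega$ on $G$;
\item[{\rm (c)}] $R_\Box(G)=R_\Diamond(G)$.
\end{enumerate}
When they fail, neither of $R_\Box(G)$ and $R_\Diamond(G)$ contains the other.
\end{theorem}

Our method comes from an earlier paper of White \cite[Section 4]{W1}. His observation was that an element which is invariant under a subgroup sees its neighbour in a product only modulo that subgroup. By combining invariant means from a sequence of subgroups he obtained radical elements of $\lo(\oplus_{i=1}^\infty\Z)''$ of every index of nilpotency. In an abelian group it does not matter on which side the invariance holds. In general, however, $\Box$ is governed by translations on the left and $\Diamond$ by translations on the right, and we shall play one side off against the other.

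This is easiest when there are many infinite conjugacy classes. A group is \textit{ICC} if it is non-trivial and every conjugacy class other than that of the identity is infinite. In Section 3 we prove the following result, in which $G$ need not be amenable.

\begin{theorem}\label{icc}
Suppose that $G$ has an ICC quotient. Then there exists $\Phi\in\lo(G)''$ such that $\Phi\Box\Psi\Box\Phi=0$ for every $\Psi\in\lo(G)''$, but $\Vert\Phi^{\Diamond n}\Vert\geq 1$ for every $n\in\N$.
\end{theorem}

Nilpotent groups, and groups whose conjugacy classes are all finite, have no ICC quotients. For them a finer construction is needed, and this is given in Section 4. It uses an invariant mean on an abelian subgroup, twisted by a character.

\begin{theorem}\label{twisted}
Suppose that $G$ satisfies one of the following conditions:
\begin{enumerate}
\item[{\rm (i)}] some character $\chi$ of an abelian normal subgroup of $G$ is the pointwise limit of a sequence of $G$-conjugates of $\chi$, each different from $\chi$;
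\item[{\rm (ii)}] $G$ has an infinite sequence of non-abelian, finite, normal subgroups which commute with one another.
\end{enumerate}
Then there exists $\Phi\in\lo(G)''$ such that $\Phi\Diamond\Psi\Diamond\Phi=0$ for every $\Psi\in\lo(G)''$, but $\Vert\Phi^{\Box n}\Vert=1$ for every $n\in\N$.
\end{theorem}
\noindent
For example, the integer Heisenberg group satisfies (i), and a direct sum of infinitely many non-abelian finite groups satisfies (ii). In Section 5 we show that every group which is not virtually abelian can be reduced to one of the cases in Theorems \ref{icc} and \ref{twisted}, and so deduce Theorem \ref{main}.

\section{Background and Notation}
\noindent
All groups are discrete, with identity $e$, and $\N=\{1,2,\ldots\}$. A \textit{weight} on $G$ is a submultiplicative function $\omega\colon G\to(0,\infty)$ with $\omega(e)=1$. The algebra $\lo(G,\omega)$ consists of the complex functions $f$ on $G$ with $\sum_s|f(s)|\omega(s)<\infty$, multiplied by convolution. We write $\delta_s$ for the point mass at $s$, and abbreviate $\lo(G)''$ to $B_G$.

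Let $A$ be a Banach algebra, and let $\Phi,\Psi\in A''$ be the weak-* limits of bounded nets $(a_\alpha)$ and $(b_\beta)$ in $A$. The Arens products are given by
$$\Phi\Box\Psi=\lim_\alpha\lim_\beta a_\alpha b_\beta,\qquad \Phi\Diamond\Psi=\lim_\beta\lim_\alpha a_\alpha b_\beta .$$
Here and below, limits in $A''$ are weak-* limits. We shall use the following facts without comment (see \cite[Section 2.6]{D}). The product $\Phi\Box\Psi$ is weak-* continuous in $\Phi$, and $\Phi\Diamond\Psi$ is weak-* continuous in $\Psi$. The two products agree if either factor lies in $A$; in that case we denote them by juxtaposition, and $a\Phi$ and $\Phi a$ are weak-* continuous in $\Phi$. The second adjoint of a bounded homomorphism is a homomorphism for each product. If $A$ is commutative, then $\Diamond$ is the opposite of $\Box$.

An element $b$ of a unital Banach algebra $B$ lies in $\rad B$ if and only if $bc$ is quasi-nilpotent for every $c\in B$. In particular radical elements are quasi-nilpotent, and $b$ is radical if $bBb=\{0\}$. An algebra and its opposite have the same radical, and a surjective homomorphism maps the radical into the radical.

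The \textit{means} on $G$ are the elements of the weak-* closed convex hull of $\{\delta_s:s\in G\}$ in $B_G$. They form a compact convex set which is closed under $\Box$ and spans $B_G$. The functional $\Phi\mapsto\langle\Phi,1\rangle$ is multiplicative for both products. A quotient map $\pi\colon G\to Q$ induces a contractive homomorphism of $\lo(G)$ onto $\lo(Q)$, again called $\pi$. The map $\pi''\colon B_G\to B_Q$ is surjective and sends means to means.

The map $s\mapsto s^{-1}$ induces a linear bijection $\Phi\mapsto\check\Phi$ of $B_G$, equal to its own inverse, with $(\Phi\Box\Psi)\check{\ }=\check\Psi\Diamond\check\Phi$. It therefore interchanges the two radicals, so that
\begin{equation}\label{flip}
R_\Box(G)\subset R_\Diamond(G)\iff R_\Diamond(G)\subset R_\Box(G)\iff R_\Box(G)=R_\Diamond(G).
\end{equation}

The compact dual of an abelian group $H$ is denoted by $\widehat H$. If $H$ is normal in $G$, then $G$ acts on $\widehat H$ by homeomorphisms via $(s\cdot\psi)(h)=\psi(s^{-1}hs)$, and $H$ acts trivially. We write $Z(G)$ for the centre of $G$, and $\FC(G)$ for the normal subgroup of elements with finite conjugacy class. An \textit{FC-group} is a group $F$ with $\FC(F)=F$; such groups are amenable.

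We shall need four results from the literature.
\begin{enumerate}
\item[(F1)] No group is a finite union of cosets of subgroups of infinite index \cite{N}.
\item[(F2)] If $F$ is an FC-group, then $F/Z(F)$ and the commutator subgroup $F'$ are torsion groups. In any group, a finite, conjugation-invariant set of elements of finite order generates a finite subgroup \cite[Section 14.5]{R}.
\item[(F3)] A discrete group is virtually abelian if and only if all of its irreducible unitary representations are finite-dimensional \cite{T,Mo}.
\item[(F4)] If a unital complex algebra $B=\bigoplus_t A v_t$ is a crossed product of a subalgebra $A$ by a finite group, with units $v_t$, then $\rad B=\bigoplus_t(\rad A)v_t$ \cite[Theorem 4.2]{Pas}.
\end{enumerate}

\section{Groups with an ICC Quotient}
\noindent
In this section we prove Theorem \ref{icc}. We first need a substitute for an invariant mean. The argument which supplies it is known: it is the convex form of Ellis's lemma used by Marrakchi \cite{Ma}, and is closely related to Hamana's construction of minimal projections \cite{H}.

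\begin{lemma}\label{mean}
On every group $G$ there is a mean $\Lambda$ such that
$$\Lambda\Box\Psi\Box\Lambda=\langle\Psi,1\rangle\Lambda\quad(\Psi\in B_G).$$
\end{lemma}

\begin{proof}
Let $P$ be the set of means. By Zorn's lemma there is a minimal non-empty, compact, convex set $L\subset P$ with $P\Box L\subset L$. Given $\Xi\in L$, the continuous affine map $\Theta\mapsto\Theta\Box\Xi$ of $L$ has a fixed point by the Markov--Kakutani theorem. Its set of fixed points is compact, convex, and stable under left multiplication by $P$, and so equals $L$. Thus $\Theta\Box\Xi=\Theta$ for all $\Theta,\Xi\in L$.

Take any $\Lambda\in L$. For $\Psi\in P$ we have $\Psi\Box\Lambda\in L$, whence $\Lambda\Box\Psi\Box\Lambda=\Lambda$. The result follows because $P$ spans $B_G$.
\end{proof}

The next lemma will let us recover $g$ from a product $fag$. Spreading finite sets over a group in this way is familiar from work on topological centres \cite{Ne}, and the use of infinite conjugacy classes to separate left from right goes back to Paterson \cite{Pat}.

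\begin{lemma}\label{spread}
Let $Q$ be an ICC group, and let $\mathcal E$ be the set of its finite subsets. There exist $a_{E,j}\in Q$ $(E\in\mathcal E,\ j=1,2)$ such that the sets
$$Ea_{E,j}\,g\quad(E\in\mathcal E,\ j=1,2,\ g\in E)$$
are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $\kappa=|Q|$, an infinite cardinal. Given $E\in\mathcal E$, let $Y$ be the set of $a\in Q$ for which the sets $Eag$ $(g\in E)$ are pairwise disjoint. If $a\notin Y$, then $aca^{-1}\in E^{-1}E$ for some $c\in EE^{-1}\setminus\{e\}$. Hence $X=Q\setminus Y$ is a finite union of left cosets of centralisers of non-identity elements, and these centralisers have infinite index. If $|Y|<\kappa$, then there exists $t\notin YY^{-1}$, so that $tY\cap Y=\emptyset$ and $Q=X\cup tX$, contrary to (F1). Therefore $|Y|=\kappa$.

Now well-order the pairs $(E,j)$ in type $\kappa$ and proceed by recursion. At the stage $(E,j)$ the union $D$ of the sets already constructed has cardinality less than $\kappa$. So we may choose $a_{E,j}\in Y\setminus E^{-1}DE^{-1}$, and this has the required property.
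\end{proof}

\begin{proof}[Proof of Theorem \ref{icc}]
Let $\pi\colon G\to Q$ be a quotient map with $Q$ ICC. Take $a_{E,j}$ as in Lemma \ref{spread}, and choose $b_{E,j}\in G$ with $\pi(b_{E,j})=a_{E,j}$. Let $\U$ be an ultrafilter on $\mathcal E$ which contains $\{E:g\in E\}$ for each $g\in Q$. With $\Lambda$ as in Lemma \ref{mean}, set
$$\Delta=\lim_{E\to\U}(\delta_{b_{E,1}}-\delta_{b_{E,2}}),\qquad \Phi=\Lambda\Box\Delta .$$
Since $\langle\Delta,1\rangle=0$, we have
$$\Phi\Box\Psi\Box\Phi=\langle\Delta\Box\Psi,1\rangle\,\Lambda\Box\Delta=0\quad(\Psi\in B_G).$$

Write $\Lambda_0,\Delta_0,\Phi_0$ for the images of $\Lambda,\Delta,\Phi$ under $\pi''$. Given $\lambda\in\ell^{\,\infty}(Q)$, define $\widetilde\lambda$ to be $\lambda(g)$ on $Ea_{E,1}g$ $(E\in\mathcal E,\ g\in E)$, and to be $0$ elsewhere. Then $\Vert\widetilde\lambda\Vert=\Vert\lambda\Vert$, and
$$\langle\delta_f\Delta_0\delta_g,\widetilde\lambda\rangle=\lim_{E\to\U}\big(\widetilde\lambda(fa_{E,1}g)-\widetilde\lambda(fa_{E,2}g)\big)=\lambda(g)\quad(f,g\in Q).$$
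As $\Lambda_0$ is a limit of convex combinations of the $\delta_f$, this gives $\langle\Phi_0\delta_g,\widetilde\lambda\rangle=\lambda(g)$ for every $g\in Q$. By linearity and the weak-* continuity of $\Diamond$ in its second variable,
$$\langle\Phi_0\Diamond\Psi,\widetilde\lambda\rangle=\langle\Psi,\lambda\rangle\quad(\Psi\in B_Q).$$
Hence $\Vert\Phi_0\Diamond\Psi\Vert\geq\Vert\Psi\Vert$ for all $\Psi\in B_Q$. Starting from $\Psi=\delta_e$, we obtain $\Vert\Phi^{\Diamond n}\Vert\geq\Vert\Phi_0^{\Diamond n}\Vert\geq1$ for every $n\in\N$.
\end{proof}

\textit{Remark.} If $G$ is amenable, then any left-invariant mean will serve as $\Lambda$, and $\Phi$ is a difference of two left-invariant means. Thus the radical elements of Civin and Yood need not be radical for the other product.

\section{Twisted Invariant Means on Abelian Subgroups}
\noindent
In this section we prove Theorem \ref{twisted}. Both parts will follow from Proposition \ref{criterion}.

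Let $H$ be an abelian subgroup of $G$, and let $\chi\in\widehat H$. We write $C_\chi$ for the convex hull of $\{\overline{\chi(h)}\delta_h:h\in H\}$, which is closed under convolution. Applying the Markov--Kakutani theorem to the commuting maps $\Theta\mapsto\overline{\chi(h)}\delta_h\Theta$, we find an element $M$ in the weak-* closure of $C_\chi$ such that
\begin{equation}\label{M}
\delta_hM=M\delta_h=\chi(h)M\quad(h\in H).
\end{equation}
The first equality holds because $H$ is abelian. We fix such an $M$. We say that $\Theta\in B_G$ is \textit{right $\chi$-invariant} if $\Theta\delta_h=\chi(h)\Theta$ for all $h\in H$.

\begin{proposition}\label{criterion}
For $k\in\N$, let $\sigma_k\in\lo(G)$ have norm $1$ and finite support $S_k$, and let $u_k\in C_\chi$. Suppose that:
\begin{enumerate}
\item[{\rm (a)}] different choices of $n\in\N$, of $k_1<\cdots<k_n$, and of $s_i\in S_{k_i}$ give different cosets $s_1\cdots s_nH$;
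\item[{\rm (b)}] $\Vert\delta_h\sigma_kM-\chi(h)\sigma_kM\Vert\to0$ as $k\to\infty$, for each $h\in H$;
\item[{\rm (c)}] there is a null sequence $(\eta_k)$ such that $\Vert\Theta\delta_g\sigma_ku_k\Vert\leq\eta_k\Vert\Theta\Vert$ for every $k\in\N$, every $g\in G$, and every right $\chi$-invariant $\Theta$.
\end{enumerate}
Let $\U$ be a free ultrafilter on $\N$, and set $\Phi=\lim_{k\to\U}\sigma_kM$. Then $\Phi\Diamond\Psi\Diamond\Phi=0$ for all $\Psi\in B_G$, and $\Vert\Phi^{\Box n}\Vert=1$ for all $n\in\N$.
\end{proposition}

\begin{proof}
We have $\Vert\Phi\Vert\leq1$, and $\Phi$ is right $\chi$-invariant by \eqref{M}. By (c), $\Vert\Phi b\sigma_ku_k\Vert\leq\eta_k$ for every $b$ in the unit ball of $\lo(G)$. Let $\Psi\in B_G$ with $\Vert\Psi\Vert\leq1$, and put $\Xi=\Phi\Diamond\Psi$. Letting $b$ tend weak-* to $\Psi$, we find that $\Vert\Xi\sigma_ku_k\Vert\leq\eta_k$. Since $u_kM=M$, it follows that
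$$\Vert\Xi\Diamond(\sigma_kM)\Vert=\Vert(\Xi\sigma_ku_k)\Diamond M\Vert\leq\eta_k .$$
Hence $\Phi\Diamond\Psi\Diamond\Phi=\lim_{k\to\U}\Xi\Diamond(\sigma_kM)=0$.

We turn to the first product. By (b), $\delta_h\Phi=\chi(h)\Phi$ for all $h\in H$. So $u\Phi=\Phi$ for all $u\in C_\chi$, and therefore $M\Box\Phi=\Phi$. Consequently
$$\Phi^{\Box(n+1)}=\lim_{k\to\U}\sigma_k(M\Box\Phi^{\Box n})=\lim_{k\to\U}\sigma_k\Phi^{\Box n}\quad(n\in\N),$$
and by induction
\begin{equation}\label{powers}
\Phi^{\Box n}=\lim_{k_1\to\U}\cdots\lim_{k_n\to\U}\sigma_{k_1}\cdots\sigma_{k_n}M .
\end{equation}
By (a), we may define $\lambda\in\ell^{\,\infty}(G)$, of norm $1$, by
$$\lambda(s_1\cdots s_nh)=\chi(h)\prod_{i=1}^n\frac{|\sigma_{k_i}(s_i)|}{\sigma_{k_i}(s_i)}\quad(k_1<\cdots<k_n,\ s_i\in S_{k_i},\ h\in H),$$
with $\lambda=0$ elsewhere. Then $\lambda(th)=\chi(h)\lambda(t)$ for all $t\in G$ and $h\in H$. Thus $\langle\delta_tu,\lambda\rangle=\lambda(t)$ for $u\in C_\chi$, and so $\langle\delta_tM,\lambda\rangle=\lambda(t)$. Whenever $k_1<\cdots<k_n$, this gives
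$$\langle\sigma_{k_1}\cdots\sigma_{k_n}M,\lambda\rangle=\Vert\sigma_{k_1}\Vert\cdots\Vert\sigma_{k_n}\Vert=1.$$
As $\U$ is free, \eqref{powers} shows that $\langle\Phi^{\Box n},\lambda\rangle=1$, which completes the proof.
\end{proof}

The asymmetry lies in the order of the quantifiers. Condition (b) asks that each fixed $h$ should eventually see $\sigma_kM$ as left $\chi$-invariant. Condition (c) asks that, for each fixed $k$, the group $H$ as a whole should see something very different.

\begin{proof}[Proof of Theorem \ref{twisted}{\rm (i)}]
Let $H$ be the abelian normal subgroup in question, and take $g_n\in G$ with $\chi\neq g_n\cdot\chi\to\chi$. Passing to a subsequence, we may suppose that the characters $g_n\cdot\chi$ are distinct.

We choose sets $S_k\subset\{g_n:n\geq k\}$ with $|S_k|=k$ recursively. Suppose that $S_1,\ldots,S_{k-1}$ have been chosen, and consider the formal products $p=s_1\cdots s_n$, where $n\geq0$, $k_1<\cdots<k_n<k$, and $s_i\in S_{k_i}$. Assume inductively that the finitely many characters $p\cdot\chi$ are distinct. Choose a neighbourhood $V$ of $\chi$ such that the sets $p\cdot V$ are pairwise disjoint, and then choose $S_k$ so that $s\cdot\chi\in V$ for each $s\in S_k$. The characters $p\cdot\chi$ and $ps\cdot\chi$ $(s\in S_k)$ are then all distinct, and the recursion continues.

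Set $\sigma_k=\frac1k\sum_{s\in S_k}\delta_s$. Condition (a) of Proposition \ref{criterion} holds because $H$ acts trivially on $\widehat H$. Condition (b) holds because
$$\delta_h\delta_sM=\delta_s\delta_{s^{-1}hs}M=(s\cdot\chi)(h)\,\delta_sM\quad(h\in H,\ s\in G).$$

For $u\in\lo(H)$ and $\psi\in\widehat H$, write $\widehat u(\psi)=\sum_hu(h)\psi(h)$. Fix $k$, and take an open neighbourhood $W$ of $\chi$ such that the sets $s\cdot W$ $(s\in S_k)$ are pairwise disjoint. If $\psi(h)\neq\chi(h)$, then $u=\frac12(\delta_e+\overline{\chi(h)}\delta_h)\in C_\chi$ satisfies $|\widehat u(\psi)|<1$. By compactness, some finite product $u_k\in C_\chi$ of such elements satisfies $|\widehat{u_k}|\leq1/k$ on $\widehat H\setminus W$.

Let $\Theta$ be right $\chi$-invariant. For $t\in G$ we have
$$\Theta\delta_tu_k=\sum_{h\in H}u_k(h)\,\Theta\delta_{tht^{-1}}\delta_t=\widehat{u_k}(t^{-1}\cdot\chi)\,\Theta\delta_t .$$
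Given $g\in G$, there is at most one $s\in S_k$ for which $s^{-1}\cdot(g^{-1}\cdot\chi)\in W$. Therefore
$$\Vert\Theta\delta_g\sigma_ku_k\Vert\leq\frac1k\sum_{s\in S_k}\big|\widehat{u_k}\big(s^{-1}\cdot(g^{-1}\cdot\chi)\big)\big|\,\Vert\Theta\Vert\leq\frac2k\Vert\Theta\Vert .$$
This is condition (c), and Proposition \ref{criterion} applies.
\end{proof}

In part (ii) there may be no non-trivial abelian normal subgroups, and we shall obtain condition (c) from random signs instead. A group acts on the pairs $(L,\chi)$, consisting of an abelian subgroup and one of its characters, by
$$t\cdot(L,\chi)=\big(tLt^{-1},\,h\mapsto\chi(t^{-1}ht)\big).$$

\begin{lemma}\label{count}
Let $N$ be a finite normal subgroup of $G$, let $L$ be an abelian subgroup of $N$, and let $\chi\in\widehat L$. Suppose that $N$ does not fix $(L,\chi)$. Let $T$ be a set of representatives for the cosets $tL$ in $N$, let $g\in G$, and set
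$$p=\frac1{|L|}\sum_{h\in L}\overline{\chi(h)}\delta_h,\qquad p^g=\delta_{g^{-1}}p\,\delta_g .$$
Then $\{t\in T:p^g\delta_tp\neq0\}$ can be partitioned into at most $\frac34|T|$ classes, on each of which the elements $p^g\delta_tp$ are unimodular multiples of one another.
\end{lemma}

\begin{proof}
Write $(L',\chi')=g^{-1}\cdot(L,\chi)$, so that $L'\subset N$. Then
\begin{equation}\label{double}
p^g\delta_{h'th}\,p=\chi'(h')\chi(h)\,p^g\delta_tp\quad(h'\in L',\ t\in N,\ h\in L).
\end{equation}
We may therefore take as our classes those orbits of $L'$ on $N/L\cong T$ on which $p^g\delta_tp\neq0$.

Suppose that such a class is a singleton $\{t\}$. Then $t^{-1}L't\subset L$, and equality holds as $|L'|=|L|$. Writing $h't=t(t^{-1}h't)$ in \eqref{double} gives $\chi'(h')=\chi(t^{-1}h't)$ for all $h'\in L'$. Thus $t\cdot(L,\chi)=(L',\chi')$. The elements of $N$ with this property lie in a single left coset of the stabiliser of $(L,\chi)$, which is a proper subgroup of $N$ containing $L$. So the number $m$ of singleton classes is at most $\frac12|T|$, and the total number of classes is at most $m+\frac12(|T|-m)\leq\frac34|T|$.
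\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}{\rm (ii)}]
Let $(N_i)$ be the given sequence of subgroups. For each $i$, choose an abelian subgroup $H_i$ of $N_i$ which properly contains $Z(N_i)$, and let $H$ be the abelian group generated by all of the $H_i$.

We first choose $\chi\in\widehat H$. Let $X_i$ be the set of $\chi\in\widehat H$ such that $N_i$ does not fix $(H_i,\chi|_{H_i})$. If $H_i$ is not normal in $N_i$, then $X_i=\widehat H$. Otherwise there exist $t\in N_i$ and $h\in H_i$ with $c=t^{-1}hth^{-1}\in H_i\setminus\{e\}$, and $X_i\supset\{\chi:\chi(c)\neq1\}$. In either case the clopen set $X_i$ has Haar measure at least $\frac12$. Hence some $\chi$ belongs to infinitely many $X_i$. After discarding the other indices and shrinking $H$ accordingly, we may suppose that $\chi\in X_i$ for all $i$.

Let $T_i$ be a set of representatives for $N_i/H_i$ containing $e$, so that $|T_i|\geq2$. We claim that
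\begin{equation}\label{unique}
\textstyle\prod_it_i\,H=\prod_it_i'\,H\ \Longrightarrow\ t_i=t_i'\quad(i\in\N),
\end{equation}
where $t_i,t_i'\in T_i$ and all but finitely many of them equal $e$. Indeed, if the cosets agree, then there are $h_i\in H_i$, almost all trivial, such that the elements $c_i=t_i^{-1}t_i'h_i\in N_i$ have product $e$. Each $c_i$ is then a product of elements of the other $N_j$, so $c_i\in Z(N_i)\subset H_i$, and $t_i=t_i'$.

Let $p_i\in C_\chi$ be the element associated with $(H_i,\chi|_{H_i})$ in Lemma \ref{count}. For a finite set $I\subset\N$, put $p_I=\prod_{i\in I}p_i$ and $p_I^g=\delta_{g^{-1}}p_I\delta_g$. Let $T_I$ be the set of products $\prod_{i\in I}t_i$ with $t_i\in T_i$. For $\eps\in\{\pm1\}^{T_I}$, define
$$f_\eps=\frac1{|T_I|}\sum_{t\in T_I}\eps(t)\delta_t ,$$
and let $\mathbb E$ denote the average over all such $\eps$.

Fix $g\in G$. For $t=\prod_{i\in I}t_i\in T_I$ we have $p_I^g\delta_tp_I=\prod_{i\in I}p_i^g\delta_{t_i}p_i$. By Lemma \ref{count}, this vanishes outside at most $(\frac34)^{|I|}|T_I|$ disjoint classes $O\subset T_I$. On each class it has the form $c_tv_O$, where $|c_t|=1$ and $\Vert v_O\Vert\leq1$. Two applications of the Cauchy--Schwarz inequality now give
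\begin{equation}\label{signs}
\mathbb E\,\Vert p_I^gf_\eps p_I\Vert\leq\frac1{|T_I|}\sum_O\mathbb E\,\Big|\sum_{t\in O}\eps(t)c_t\Big|\leq\frac1{|T_I|}\sum_O|O|^{1/2}\leq\Big(\frac34\Big)^{|I|/2}.
\end{equation}

A sign pattern that is good for one $g$ may be bad for another, so we use all of them at once, kept apart by further coordinates. Choose pairwise disjoint finite sets $I_1,J_1,I_2,J_2,\ldots\subset\N$ with $|I_k|=k$ and $|J_k|=|T_{I_k}|+1$. Then $|T_{J_k}|>2^{|T_{I_k}|}$, so we may choose distinct elements $r_\eps\in T_{J_k}\setminus\{e\}$, one for each $\eps\in\{\pm1\}^{T_{I_k}}$. Set
$$\sigma_k=\mathbb E\,(f_\eps\delta_{r_\eps}),\qquad u_k=p_{I_k}.$$

By \eqref{unique}, the elements $tr_\eps$ are distinct, and so $\Vert\sigma_k\Vert=1$. Again by \eqref{unique}, a coset $s_1\cdots s_nH$ as in Proposition \ref{criterion}(a) determines the coordinates of $s_1\cdots s_n$ in every $T_i$. The indices $k_1,\ldots,k_n$ are precisely those $k$ for which the coordinates in $J_k$ are not all trivial, and the coordinates in $I_{k_i}\cup J_{k_i}$ determine $s_i$. This proves (a). Each $h\in H$ commutes with $\sigma_k$ for all large $k$, which proves (b).

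Finally, let $\Theta$ be right $\chi$-invariant, let $g\in G$, and write $I=I_k$. Then $\Theta p_I=\Theta$, so that $\Theta\delta_g=\Theta\delta_gp_I^g$. As $\delta_{r_\eps}$ commutes with $p_I$, we have
$$\Theta\delta_g\sigma_ku_k=\mathbb E\,\big(\Theta\delta_g\,(p_I^gf_\eps p_I)\,\delta_{r_\eps}\big).$$
By \eqref{signs}, condition (c) holds with $\eta_k=(\frac34)^{k/2}$, and Proposition \ref{criterion} applies.
\end{proof}

\section{The Groups for Which the Two Radicals Agree}
\noindent
In this section we prove Theorem \ref{main}. We begin with two permanence properties.

\begin{lemma}\label{index}
Let $G_0$ be a subgroup of finite index in $G$, and let $\omega$ be a weight on $G$. Then $R_\Box(G,\omega)=R_\Diamond(G,\omega)$ if and only if $R_\Box(G_0,\omega|_{G_0})=R_\Diamond(G_0,\omega|_{G_0})$.
\end{lemma}

\begin{proof}
By comparing both groups with the intersection of the conjugates of $G_0$, we may suppose that $G_0$ is normal. Let $T$ be a transversal for $G_0$ in $G$, and let $A=\lo(G_0,\omega|_{G_0})$. Each $\delta_t$ is invertible in $\lo(G,\omega)$, conjugation by $\delta_t$ maps $A$ onto itself, and $\lo(G,\omega)=\bigoplus_{t\in T}A\delta_t$ is a finite direct sum of closed subspaces. Hence, for either Arens product, $\lo(G,\omega)''=\bigoplus_{t\in T}A''\delta_t$ is a crossed product of $A''$ by $G/G_0$. By (F4),
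$$R_\Box(G,\omega)=\bigoplus_{t\in T}R_\Box(G_0,\omega|_{G_0})\delta_t,$$
and likewise for $\Diamond$. The result follows, since multiplication by $\delta_t$ is the same operation for both products.
\end{proof}

The next proof is White's argument from \cite[Section 4]{W1}, written for the second product and adapted to a subgroup which need not be complemented.

\begin{lemma}\label{quotient}
Let $N$ be an amenable normal subgroup of $G$, and let $Q=G/N$. If $R_\Box(G)=R_\Diamond(G)$, then $R_\Box(Q)=R_\Diamond(Q)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the quotient map. A choice of coset representatives gives a linear isometry $\theta\colon\lo(Q)\to\lo(G)$ with $\pi\circ\theta={\rm id}$. Let $M\in B_G$ be a right-invariant mean on $N$, so that $\pi''(M)=\delta_e$.

Take $\Phi\in R_\Diamond(Q)$, and set $\widetilde\Phi=\theta''(\Phi)\Box M$. Then $\pi''(\widetilde\Phi)=\Phi$, and $\widetilde\Phi\delta_n=\widetilde\Phi$ for all $n\in N$. It follows that $\widetilde\Phi\delta_s=\widetilde\Phi\,\theta(\pi(\delta_s))$ for all $s\in G$. By linearity and weak-* continuity,
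$$\widetilde\Phi\Diamond\Xi=\widetilde\Phi\Diamond\theta''(\pi''(\Xi))\quad(\Xi\in B_G).$$
Given $\Psi\in B_G$ and $k\in\N$, we apply this with $\Xi=\Psi\Diamond(\widetilde\Phi\Diamond\Psi)^{\Diamond k}$ to obtain
$$\Vert(\widetilde\Phi\Diamond\Psi)^{\Diamond(k+1)}\Vert\leq\Vert\widetilde\Phi\Vert\,\Vert\Psi\Vert\,\Vert(\Phi\Diamond\pi''(\Psi))^{\Diamond k}\Vert .$$
Thus $\widetilde\Phi\Diamond\Psi$ is quasi-nilpotent, and $\widetilde\Phi\in R_\Diamond(G)=R_\Box(G)$. Hence $\Phi=\pi''(\widetilde\Phi)\in R_\Box(Q)$, and \eqref{flip} finishes the proof.
\end{proof}

What remains is group theory. Sequences of commuting non-abelian subgroups, as in Case 1 below, are also used in proofs of Thoma's theorem (compare \cite{TT}).

\begin{proposition}\label{structure}
Let $G$ be a group which is not virtually abelian and has no ICC quotient. Then $G$ is amenable, and some subgroup of finite index in some quotient of $G$ satisfies condition {\rm (i)} or {\rm (ii)} of Theorem \ref{twisted}.
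\end{proposition}

\begin{proof}
Let $R$ be the largest amenable normal subgroup of $G$. Then $\FC(G/R)$ is an amenable normal subgroup of $G/R$, and so is trivial. As $G/R$ is not ICC, we have $G=R$.

By (F3), $G$ has an infinite-dimensional irreducible unitary representation $\rho$, and $G/\ker\rho$ is not virtually abelian. We may therefore suppose that $\rho$ is faithful. Set $F=\FC(G)$ and $Z=Z(F)$; both are normal in $G$.

\medskip
\textit{Case 1: $F$ is not virtually abelian.}
By Zorn's lemma, choose $K$ maximal among the torsion-free subgroups of $Z$ which are normal in $G$. For $z\in Z$, the normal closure $X$ of $zK$ in $G/K$ is a finitely generated abelian group. For a suitable $m\in\N$ the subgroup $X^m$ of $m$-th powers is torsion-free, so its preimage in $Z$ is torsion-free and normal in $G$. By maximality $X^m$ is trivial. Thus $Z/K$ is a torsion group, and by (F2) so is $\overline F=F/K$. Also $F'\cap K=\{e\}$ by (F2). So every abelian subgroup of $\overline F$ has abelian preimage in $F$, and $\overline F$ is not virtually abelian.

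Suppose that we have found finite normal subgroups $N_1,\ldots,N_i$ of $G/K$ inside $\overline F$, where $i\geq0$. The centraliser of $N_1\cdots N_i$ in $\overline F$ is normal in $G/K$ and has finite index in $\overline F$, so it contains two non-commuting elements. Let $N_{i+1}$ be their normal closure in $G/K$. This group is finite by (F2), is non-abelian, and commutes with $N_1,\ldots,N_i$. By recursion, $G/K$ satisfies (ii).

\medskip
\textit{Case 2: some $\psi\in\widehat Z$ has an infinite $G$-orbit.}
Choose a countable subset of $Z$ which separates the points of an infinite subset of this orbit, and let $H=\{h_1,h_2,\ldots\}$ be its normal closure in $G$. This group is countable because $Z\subset F$, and $\chi=\psi|_H$ has an infinite orbit. The centraliser of $\{h_1,\ldots,h_n\}$ has finite index in $G$, so it contains an element $g_n$ with $g_n\cdot\chi\neq\chi$. Then $g_n\cdot\chi\to\chi$, and $G$ satisfies (i).

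\medskip
\textit{Case 3: $F$ is virtually abelian, and every $G$-orbit in $\widehat Z$ is finite.}
Intersecting an abelian subgroup of finite index in $F$ with the centraliser of a transversal, we see that $F/Z$ is finite. On the other hand $G/Z$ is infinite, because $G$ is not virtually abelian.

Each character of the commutative C*-algebra generated by $\rho(Z)$ gives an element of $\widehat Z$ on composition with $\rho$. Let $S$ be the set of elements that arise in this way. As $\rho$ is faithful, $S$ separates the points of $Z$. For $z\in Z$, Schur's lemma shows that the average of $\rho$ over the finite conjugacy class of $z$ in $G$ is a scalar $\tau(z)$. If $\psi\in S$, then $\tau(z)$ is the average of $\psi$ over this class, which is also the average of $\psi'(z)$ as $\psi'$ runs over the orbit of $\psi$. Distinct characters are linearly independent, so $\tau$ determines this orbit. Hence $S$ is finite. The subgroup $C$ of elements of $G$ fixing each member of $S$ therefore has finite index, and it contains and centralises $Z$.

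The group $\FC(G/Z)$ is infinite. Indeed, if it were finite, then an element with finite conjugacy class modulo $\FC(G/Z)$ would already have finite class in $G/Z$, and so the quotient of $G/Z$ by $\FC(G/Z)$ would be ICC. Since $C$ has finite index and $F/Z$ is finite, we may choose $a\in C\setminus F$ with $aZ\in\FC(G/Z)$. Put
$$G_0=\{g\in C:a^{-1}g^{-1}ag\in Z\}.$$
This is a subgroup of finite index in $G$, it contains $a$, and it contains $Z$ as a central subgroup. So the group $H$ generated by $a$ and $Z$ is abelian and normal in $G_0$, and $c(g)=a^{-1}g^{-1}ag$ defines a homomorphism $c\colon G_0\to Z$. The image of $c$ is infinite because $a\notin F$.

As $S$ is finite and separates points, there exists $\psi\in S$ such that $\psi(c(G_0))$ is an infinite subgroup of the circle. Choose $g_n\in G_0$ with $1\neq\psi(c(g_n))\to1$, and extend $\psi$ to $\chi\in\widehat H$. Then
$$(g_n\cdot\chi)(a^jz)=\psi(c(g_n))^j\,\chi(a^jz)\quad(j\in\Z,\ z\in Z).$$
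Thus $\chi\neq g_n\cdot\chi\to\chi$, and $G_0$ satisfies (i).

\medskip
The three cases cover all possibilities.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
The two radicals of the bidual of a commutative Banach algebra agree, so (a) implies (b) by Lemma \ref{index}. Trivially (b) implies (c).

Suppose that (c) holds but that $G$ is not virtually abelian. The element in Theorem \ref{icc} lies in $R_\Box(G)\setminus R_\Diamond(G)$, so $G$ has no ICC quotient. By Proposition \ref{structure}, $G$ is amenable, and some subgroup $G_0$ of finite index in a quotient of $G$ satisfies one of the hypotheses of Theorem \ref{twisted}. That theorem provides an element of $R_\Diamond(G_0)\setminus R_\Box(G_0)$. However, every subgroup of $G$ is amenable, so Lemmas \ref{quotient} and \ref{index} give $R_\Box(G_0)=R_\Diamond(G_0)$. This contradiction shows that (c) implies (a).

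The final assertion follows from \eqref{flip}.
\end{proof}

\textit{Remark.} By Thoma's theorem \cite{T}, we may restate the result as follows: the two radicals of $\lo(G)''$ agree if and only if $G$ is of type I.

\section{Open Problems}
\noindent
Our classification is confined to discrete groups, and it is natural to ask for which locally compact groups $G$ the two radicals of $L^{\,1}(G)''$ agree. In view of (F3), one candidate is the class of groups all of whose irreducible unitary representations are finite-dimensional. We have not been able to decide this even for the product of $\Z$ with a compact, connected, non-abelian group.

Theorem \ref{main} identifies the discrete groups which carry some weight with $R_\Box(G,\omega)\neq R_\Diamond(G,\omega)$, but it does not say which weights have this property. Our constructions depend on translations being isometric, and so seem to give little information about unbounded weights.

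Finally, it would be interesting to describe $R_\Box(G)\cap R_\Diamond(G)$ when the two radicals differ, for instance when $G$ is the Heisenberg group or a free group.

\begin{thebibliography}{99}

\bibitem{CY} P. Civin and B. Yood, The second conjugate space of a Banach algebra as an algebra, \textit{Pacific J. Math.} 11 (1961), 847--870.

\bibitem{D} H. G. Dales, \textit{Banach Algebras and Automatic Continuity}, Clarendon Press, Oxford, 2000.

\bibitem{DL} H. G. Dales and A. T.-M. Lau, The second duals of Beurling algebras, \textit{Mem. Amer. Math. Soc.} 177 (2005), no. 836.

\bibitem{H} M. Hamana, Injective envelopes of operator systems, \textit{Publ. Res. Inst. Math. Sci.} 15 (1979), 773--785.

\bibitem{Ma} A. Marrakchi, On the weak relative Dixmier property, \textit{Proc. London Math. Soc.} 122 (2021), 118--123.

\bibitem{Mo} C. C. Moore, Groups with finite dimensional irreducible representations, \textit{Trans. Amer. Math. Soc.} 166 (1972), 401--410.

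\bibitem{Ne} M. Neufang, A unified approach to the topological centre problem for certain Banach algebras arising in abstract harmonic analysis, \textit{Arch. Math.} 82 (2004), 164--171.

\bibitem{N} B. H. Neumann, Groups covered by permutable subsets, \textit{J. London Math. Soc.} 29 (1954), 236--248.

\bibitem{Pas} D. S. Passman, \textit{Infinite Crossed Products}, Academic Press, Boston, 1989.

\bibitem{Pat} A. L. T. Paterson, Amenable groups for which every topological left invariant mean is invariant, \textit{Pacific J. Math.} 84 (1979), 391--397.

\bibitem{R} D. J. S. Robinson, \textit{A Course in the Theory of Groups}, second edition, Springer, New York, 1996.

\bibitem{T} E. Thoma, Eine Charakterisierung diskreter Gruppen vom Typ I, \textit{Invent. Math.} 6 (1968), 190--196.

\bibitem{TT} F. E. Tonti and A. T\"ornquist, A short proof of Thoma's theorem on type I groups, arXiv preprint, 2019.

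\bibitem{W1} J. T. White, The radical of the bidual of a Beurling algebra, \textit{Q. J. Math.} 69 (2018), 975--993; arXiv:1708.09635.

\bibitem{W2} J. T. White, Radicals of biduals of Beurling algebras can be different for the two Arens products, preprint, 2026; arXiv:2602.02764.

\end{thebibliography}

\end{document}
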